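\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{euscript}
\usepackage{enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\dfn}{\textbf}
\newcommand{\cA}{\EuScript A}
\newcommand{\cC}{\EuScript C}
\newcommand{\cD}{\EuScript D}
\newcommand{\cE}{\EuScript E}
\newcommand{\cF}{\EuScript F}
\newcommand{\cG}{\EuScript G}
\newcommand{\cK}{\EuScript K}
\newcommand{\cL}{\EuScript L}
\newcommand{\cM}{\EuScript M}
\newcommand{\cN}{\EuScript N}
\newcommand{\cP}{\EuScript P}
\newcommand{\cS}{\EuScript S}
\newcommand{\cT}{\EuScript T}
\newcommand{\cU}{\EuScript U}
\newcommand{\cV}{\EuScript V}
\newcommand{\cX}{\EuScript X}
\newcommand{\hM}{\widehat{\cM}}
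\newcommand{\hA}{\widehat{\cA}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EM}{\mathbf H}
\newcommand{\Ch}{Ch}
\newcommand{\ME}{ME}
\newcommand{\SpAb}{Sp^\Sigma(s\EuScript Ab)}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\tens}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\he}{\simeq}
\newcommand{\und}{\underline}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\hEnd}{hEnd}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Stable linear model categories]{Dg enrichments and the
classification of stable linear model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dugger and Shipley attached a canonical enrichment over $\SpAb$ to every
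stable, combinatorial model category that is additive in a strong
homotopical sense. We extend their enrichment to every stable model
category whose underlying category is additive. It comes from an
enrichment over chain complexes, which we construct explicitly over any
commutative ground ring.

We then show that this invariant is complete. Every stable linear model
category is joined to a model category enriched over chain complexes by
two Quillen equivalences, and one does not always suffice. Up to linear
Quillen equivalence, stable linear model categories are the same as
pretriangulated dg categories with homotopy products and coproducts. We
also remove a compact generation hypothesis that Dugger and Shipley
expected to be unnecessary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a commutative ring $k$, and let $\Ch$ be the category of unbounded
chain complexes of $k$-modules with its projective model structure. Call a
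model category \dfn{linear} if its hom-sets are $k$-modules and composition
is bilinear. No compatibility with the model structure is required. For
$k=\Z$ the condition says only that the underlying category is additive.
Quillen functors between linear model categories are always taken to be
linear; for $k=\Z$ this is automatic.

Dugger and Shipley \cite[Thm.~1.3]{DS1} constructed, for certain stable
model categories, a canonical enrichment over the category $\SpAb$ of
symmetric spectra of simplicial abelian groups. They proved that Quillen
equivalences preserve it. Besides additivity of the underlying category
they need two hypotheses. The model category must be combinatorial. It must
also satisfy a condition \cite[Def.~6.2]{DS1} which we call
\dfn{strong additivity}: on small subcategories of cofibrant objects,
cosimplicial resolutions can be chosen as additive functors, and any two
choices are joined by a zig-zag.

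In this paper we remove both hypotheses. We also show that the enrichment
determines the model category up to linear Quillen equivalence, and we
determine which enrichments occur.

\begin{example}
Strong additivity fails in very simple cases. Take the stable module
category of $\Z/p^2$, studied in \cite{DS2}; its cofibrations are the
injections. An additive resolution functor would send $\Z/p$ to a
cosimplicial object $\Gamma$ killed by $p$. A module killed by $p$ and
stably equivalent to $\Z/p$ has order $p$. But Reedy cofibrancy requires an
injection $\Gamma^0\oplus\Gamma^0\ra\Gamma^1$. So this model category is
not strongly additive, although all the theorems below apply to it.
\end{example}

\subsection{Statement of the results}
Let $\ME_0(\cM,\cV)$ be the collection of quasi-equivalence classes of
model enrichments of $\cM$ by $\cV$, in the sense of Dugger \cite{D2}. A
Quillen equivalence $L\colon\cM\ra\cM'$ induces inverse bijections $L_*$
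and $L^*$ between these collections. The definitions are recalled in
(\ref{se:enrich}). They use functorial factorizations, which we therefore
assume in the next three statements, as do \cite{D2,DS1}.

\begin{thm}\label{th:main}
Every stable linear model category $\cM$ has a canonical class
$\sigma_\cM\in\ME_0(\cM,\Ch)$, with
$H_n\sigma_\cM(X,Y)\iso[\Sigma^nX,Y]$ for $X$ cofibrant, $Y$ fibrant and
$n\in\Z$. It has the following properties.
\begin{enumerate}[(a)]
\item If $L\colon\cM\ra\cM'$ is a Quillen equivalence of stable linear
model categories, then $L^*\sigma_{\cM'}=\sigma_\cM$ and
$L_*\sigma_\cM=\sigma_{\cM'}$.
\item If $\cM$ is a $\Ch$-model category, then $\sigma_\cM$ is the class of
its given enrichment.
\end{enumerate}
\end{thm}

For $k=\Z$ we construct a lax monoidal Eilenberg--Mac\,Lane functor
$\EM\colon\Ch\ra\SpAb$. It yields the promised extension of
\cite[Thm.~1.3]{DS1}.

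\begin{thm}\label{th:spectral}
Every stable model category $\cM$ with additive underlying category has a
canonical class $\EM\sigma_\cM\in\ME_0(\cM,\SpAb)$, and Quillen
equivalences between such model categories preserve it. If $\cM$ is
combinatorial and strongly additive, this is the class constructed by
Dugger and Shipley.
\end{thm}

From their enrichment Dugger and Shipley obtain, for each object $X$, a dga
$\hEnd_{dga}(X)$. The next statement is \cite[Prop.~1.7]{DS1} when there is
a generating set of compact objects. They leave open whether that
assumption can be dropped.

\begin{cor}\label{co:endo}
Let $k=\Z$, and let $X$ be a cofibrant-fibrant object of any combinatorial
$\Ch$-model category. Then $\hEnd_{dga}(X)$ is quasi-isomorphic to the
enriched endomorphism dga of $X$.
\end{cor}

A model enrichment comes with no tensors or cotensors. These can be
supplied by changing the model.

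\begin{thm}\label{th:replace}
For every stable linear model category $\cM$ there are Quillen equivalences
of linear model categories
\[ \cM\longrightarrow\cX\longleftarrow\hM \]
in which $\hM$ is a $\Ch$-model category. If $k\neq0$, there is an $\cM$
which admits no single Quillen equivalence to or from a $\Ch$-model
category.
\end{thm}

The underlying category of $\hM$ consists of the chain complexes of
ind-objects of $\cM$. The enrichment $\sigma_\cM$ is read off from a full dg
subcategory $\cD(\cM)\subseteq\hM$ whose homotopy category is $\Ho(\cM)$.
Call two linear model categories \dfn{linearly Quillen equivalent} if they
are joined by a zig-zag of Quillen equivalences of linear model categories.

\begin{thm}\label{th:classify}
\mbox{}
\begin{enumerate}[(a)]
\item Two stable linear model categories $\cM_1$ and $\cM_2$ are linearly
Quillen equivalent if and only if $\cD(\cM_1)$ and $\cD(\cM_2)$ are
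quasi-equivalent.
\item A dg category $\cD$ is quasi-equivalent to some $\cD(\cM)$ if and
only if it is pretriangulated and $H_0\cD$ has small products and
coproducts.
\end{enumerate}
\end{thm}

The word `linearly' cannot be deleted, by the examples in \cite{DS3}. The
last two theorems assume neither properness nor cofibrant generation nor
functorial factorizations. In turn, the model categories built in their
proofs are bicomplete and locally small, but we do not claim that their
factorizations are functorial.

\subsection{Earlier work}
The construction in \cite{DS1} follows \cite{D2} and starts from a
presentation of $\cM$ by generators and relations; this is why $\cM$ must
be combinatorial. The problem of avoiding that hypothesis, for spectral
enrichments, is raised in \cite{D2}. One can also invert the weak
equivalences abstractly among dg categories in a larger universe
\cite{T}. It is reasonable to think of $\cD(\cM)$ as a strict, locally
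small version of this localization, but we neither use nor prove such a
comparison.

The closest predecessor of Theorem~\ref{th:replace} is due to Becker
\cite[Cor.~3.3]{B}: a cofibrantly generated, hereditary abelian model
structure on a Grothendieck category is Quillen equivalent to one on chain
complexes. Simplicial replacements under properness and smallness
hypotheses are given in \cite{D1,RSS}.

Several of our tools adapt known ideas. The objects of $\cD(\cM)$ are a
form of complete resolution, as in \cite{Kr}. We build them by a small
object argument for a class of maps, as in \cite{C}.
Proposition~\ref{pr:pair} is a variant of the constructions of model
structures from orthogonal classes in \cite{Ho3,G,N}.
Proposition~\ref{pr:comma} combines the localization argument of \cite{BF}
with an approximation property in the style of \cite{W}. The functor $\EM$
uses tensor powers of simplicial cochains, for which compare \cite{RS}.

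\subsection{Organization of the paper}
Section~\ref{se:prelim} collects background. Sections~\ref{se:flasque}
and~\ref{se:canonical} construct $\cD(\cM)$ and prove
Theorem~\ref{th:main}. The model structure on $\hM$ is set up in
Section~\ref{se:pairs}. Theorems~\ref{th:replace} and~\ref{th:classify} are
proved in Sections~\ref{se:replace} and~\ref{se:classify}.
Section~\ref{se:spectra}, which can be read directly after
Section~\ref{se:canonical}, makes the comparison with \cite{DS1}. An
appendix treats modules over large dg categories.

\subsection{Notation and terminology}
Categories and dg categories are locally small but may have a proper class
of objects; we assume global choice. Model categories have all small limits
and colimits unless we say otherwise. Quillen pairs are written in the
direction of the left adjoint. An object is \dfn{weakly trivial} if it is
weakly equivalent to $0$. Cofibrant and fibrant replacements are written
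$QX$ and $X^f$. Complexes are graded homologically, with
$C[1]_j=C_{j-1}$. Numbered citations of \cite{DS1} refer to the arXiv
version.

\section{Dg categories and model enrichments}\label{se:prelim}

This section fixes some language and records three formal lemmas.

\subsection{Shifts and cones}\label{se:shifts}
In a dg category $\cN$ we write $\Hom(X,Y)$ for the hom complex. A
\dfn{map} is a $0$-cycle. The maps form the underlying category, and their
homotopy classes form $H_0\cN$. We say that $\cN$ \dfn{has shifts and
cones} if its representable modules are closed under these operations up to
isomorphism. If this holds up to quasi-isomorphism, $\cN$ is
\dfn{pretriangulated}. In both cases $H_0\cN$ is triangulated. Dg functors
preserve shifts and cones. We put $\Fib(f)=\Cone(f)[-1]$.

Suppose $\cN$ has shifts and cones. The functor $\Hom(-,Y)_n$ on the
underlying category is represented by
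\[ K(Y)_n=\Cone(\id_{Y[-n]}), \]
and there is a dual statement. Hence limits and colimits in the underlying
category are automatically enriched. If all small ones exist, then $\cN$ is
tensored and cotensored over $\Ch$, since each complex is the cokernel of a
map between sums of shifts of $\Cone(\id_k)$.

By a \dfn{dg model category} we mean a dg category with shifts and cones
and a model structure such that, for each cofibration $A\ra B$ and
fibration $X\ra Y$, the map
\[ \Hom(B,X)\ra\Hom(A,X)\times_{\Hom(A,Y)}\Hom(B,Y) \]
is surjective, and is a quasi-isomorphism if either map is trivial. Here we
require only finite limits and colimits. The bicomplete ones are exactly
the $\Ch$-model categories. If $Y$ is cofibrant, so are its shifts, and
$Y\ra\Cone(\id_Y)$ is a cofibration into a weakly trivial object. Thus
$Y[1]$ is the suspension of $Y$, and dg model categories are stable. We
write $\cN_{cf}$ for the full dg subcategory of cofibrant-fibrant objects.

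Two dg categories are \dfn{quasi-equivalent} if they are joined by a
zig-zag of quasi-equivalences. Let $B(d,d')$ be a bimodule, contravariant
in $d\in\cD$ and covariant in $d'\in\cD'$. Call a $0$-cycle $b\in B(d,d')$
\dfn{invertible} if it induces quasi-isomorphisms $\cD(-,d)\ra B(-,d')$ and
$\cD'(d',-)\ra B(d,-)$.

\begin{lemma}\label{le:span}
If every object of $\cD$ and every object of $\cD'$ occurs in an invertible
cycle, there are quasi-equivalences $\cD\la\cE\ra\cD'$. Any two
quasi-equivalent dg categories are joined by such a span.
\end{lemma}

\begin{proof}
The objects of $\cE$ are the triples $(d,d',b)$ with $b$ invertible. The
hom complexes are
\[ \Fib\bigl(\cD(d_1,d_2)\oplus\cD'(d_1',d_2')\ra B(d_1,d_2')\bigr),
\qquad (f,g)\mapsto b_2f-gb_1, \]
composed as triangular matrices. Both projections are surjective on objects
and on hom complexes, with acyclic kernels. For a cospan of
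quasi-equivalences into $\cG$, apply this to the bimodule $\cG(-,-)$. So
cospans can be replaced by spans, and any zig-zag shortens to one span.
\end{proof}

Let $\cF$ be a full triangulated subcategory of a triangulated category.
Write ${}^\perp\cF$ for the objects with no nonzero maps to $\cF$. A
\dfn{reflection} of $X$ is a map $X\ra F$ with $F\in\cF$ and with cone in
${}^\perp\cF$. If every object has one, $\cF$ is \dfn{reflective}.
Reflection is then an exact left adjoint to the inclusion, and each retract
of an object of $\cF$ is isomorphic to an object of $\cF$.
\dfn{Coreflections} are dual. We will use the next lemma together with its
dual.

\begin{lemma}\label{le:reflect}
Let $\cT\subseteq\cF$ be a full triangulated subcategory. The objects whose
reflection into $\cF$ exists and lies in $\cT$ form a triangulated
subcategory.
\end{lemma}

\begin{proof}
A map $X\ra X'$ between two such objects extends to a map $T\ra T'$ of
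their reflections. Complete the square to a map of triangles. By the five
lemma the map of cones is a reflection.
\end{proof}

\subsection{Model enrichments}\label{se:enrich}
We recall the definitions of \cite[Section~3]{D2}. An enrichment $\sigma$
of $\cM$ by a symmetric monoidal model category $\cV$ is a $\cV$-category
with the objects of $\cM$, together with an identity-on-objects functor
from $\cM$ to its underlying category. It is a \dfn{model enrichment} if,
for $X$ cofibrant and $Y$ fibrant, $\sigma(X,Y)$ takes weak equivalences of
such objects in either variable to weak equivalences. A
\dfn{quasi-equivalence} of model enrichments $\sigma$ and $\tau$ is a
bimodule $B$ with base points in the objects $B(X,X)$, natural for maps in
$\cM$, such that the induced maps $\sigma(X,Y)\ra B(X,Y)\la\tau(X,Y)$ are
weak equivalences for $X$ cofibrant and $Y$ fibrant.

For a Quillen functor $L$ one puts
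$L^*\tau(X,Y)=\tau((LQX)^f,(LQY)^f)$. If $L$ is a Quillen equivalence, then
$L^*$ is a bijection on $\ME_0$ with inverse $L_*$ \cite[Prop.~3.14]{D2}.
Composing an enrichment with cofibrant or fibrant replacement does not
change its class \cite[Prop.~3.9]{D2}.

\begin{lemma}\label{le:bimodule}
Let $\sigma$ be a model enrichment of $\cM$ and let $S\colon\sigma\ra\cK$
be a $\cV$-functor. Let $S'\colon\cM\ra\cK$ be a functor such that
$\tau=\cK(S'-,S'-)$ is a model enrichment. Suppose a natural transformation
$S\ra S'$ of functors on $\cM$ induces weak equivalences
\[ \sigma(X,Y)\ra\cK(SX,S'Y)\la\tau(X,Y). \]
Then $\sigma$ and $\tau$ are quasi-equivalent. The same holds for a
transformation $S'\ra S$, with $\cK(S'X,SY)$ in the middle.
\end{lemma}

\begin{proof}
The middle term is a bimodule, pointed by the transformation.
\end{proof}

In particular, a functor from $\cM$ to a dg category which sends weak
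equivalences to homotopy equivalences defines a class in $\ME_0(\cM,\Ch)$.
Natural homotopy equivalences do not change this class.

\section{Flasque complexes}\label{se:flasque}

Here we construct $\cD(\cM)$. Throughout this section $\cM$ is a stable
linear model category. With Section~\ref{se:classify} in mind, we require
all small limits but only finite colimits.

\medskip

Let $\Ind\cM$ be the category of small filtered colimits of representable
presheaves on $\cM$. It is linear, locally small and bicomplete. The
embedding $\cM\ra\Ind\cM$ preserves limits and finite colimits, and maps
out of an object of $\cM$ commute with filtered colimits
\cite[Section~6.1]{KS}. Let $\hM$ be the dg category of chain complexes in
$\Ind\cM$. We regard objects of $\cM$ as complexes in degree zero, and
write $F(A)=\Hom(A,F)$ for $A\in\cM$ and $F\in\hM$.

\begin{defn}
A complex $F\in\hM$ is \dfn{flasque} if $F(B)\ra F(A)$ is surjective for
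every cofibration $A\ra B$, and $F(E)$ is acyclic for every weakly trivial
cofibrant object $E$. A map $C\ra D$ in $\hM$ is a \dfn{local equivalence}
if $\Hom(D,F)\ra\Hom(C,F)$ is a quasi-isomorphism for all flasque $F$. It
is \dfn{anodyne} if these maps are also surjective.
\end{defn}

Flasque complexes are closed under shifts, cones and retracts. A local
equivalence between flasque complexes is a homotopy equivalence. Anodyne
maps are closed under coproducts, pushouts and countable composition.

\begin{lemma}\label{le:anodyne}
Let $C\ra D$ be a degreewise cofibration of complexes in $\cM$. It is
anodyne if $D/C$ is contractible, or if $D/C$ is bounded below with weakly
trivial terms.
\end{lemma}

\begin{proof}
For flasque $F$, the map $\Hom(D,F)\ra\Hom(C,F)$ is surjective with kernel
$\Hom(D/C,F)$. In the first case the kernel is contractible. In the second,
filter $D/C$ by its subcomplexes of terms of degree $\leq m$. The kernel is
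then the limit of a tower of surjections which starts at $0$ and whose
layers are shifts of the acyclic complexes $F((D/C)_m)$.
\end{proof}

So trivial cofibrations of $\cM$ are anodyne. By Ken Brown's lemma, weak
equivalences between cofibrant objects are local equivalences. Hence
$H_nF(-)$, evaluated on cofibrant objects, is a functor on $\Ho(\cM)$
whenever $F$ is flasque.

For $X\in\cM$ choose a cofibration $X\ra IX$ into a weakly trivial fibrant
object, and a fibration $PX\ra X$ from a weakly trivial cofibrant object.
Let $D^n(X)$ be the complex $X=X$ in degrees $n$ and $n-1$.

\begin{prop}\label{pr:T}
Every $C\in\hM$ has an anodyne map $C\ra TC$ to a flasque complex. If $\cM$
has functorial factorizations, this map can be chosen naturally for
complexes $C$ in $\cM$.
\end{prop}

\begin{proof}
Write the terms and cycles of $C$ as small filtered colimits of objects of
$\cM$, say $C_n=\colim_aX_{n,a}$ and $Z_nC=\colim_bY_{n,b}$. Form
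$C\ra GC$ by pushing out along all the maps
\[ D^n(X_{n,a})\ra D^n(IX_{n,a}),\qquad
(PY_{n,b})[n]\ra D^{n+1}(PY_{n,b}), \]
with the evident attaching maps. By Lemma~\ref{le:anodyne}, $C\ra GC$ is
anodyne.

Let $A\ra B$ be a cofibration. Any map $A\ra C_n$ factors through some
$X_{n,a}$, and $A\ra IX_{n,a}$ extends over $B$. So the image in $(GC)(A)$
of any element of $C(A)$ extends over $B$. Next let $E$ be weakly trivial
and cofibrant. Any map $E\ra Z_nC$ factors through some $Y_{n,b}$ and lifts
to $PY_{n,b}$. So every cycle of $C(E)$ bounds in $(GC)(E)$. It follows
that $TC=\colim_mG^mC$ is flasque.

If $C$ is a complex in $\cM$, use the constant presentations of $C_n$ and
$Z_nC$. Only finitely many cells meet each degree, so $GC$ is again a
complex in $\cM$. It is functorial in $C$ when $I$ and $P$ are functors;
they need not be additive.
\end{proof}

\begin{defn}
A \dfn{resolution} of a cofibrant object $X\in\cM$ is a local equivalence
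$X\ra F$ with $F$ flasque. Let $\cD(\cM)$ be the full dg subcategory of
$\hM$ on the complexes $F$ which occur in resolutions.
\end{defn}

Any two resolutions of $X$ are homotopy equivalent, compatibly up to
homotopy with the maps from $X$. To compute their homology we build a
particular one.

\begin{prop}\label{pr:R}
Let $X$ be cofibrant. There are anodyne maps
$X\ra R^0\ra R^1\ra\cdots$ of complexes in $\cM$ such that:
\begin{enumerate}[(i)]
\item $R^n$ vanishes below degree $-n$, its terms are cofibrant, and they
are weakly trivial above degree $-n$;
\item every differential $R^n_j\ra Z_{j-1}R^n$ is a fibration;
\item $X\ra Z_0R^n$ is a weak equivalence.
\end{enumerate}
The map $X\ra R=\colim_nR^n$ is a resolution, and it induces bijections
$[A,X]\ra H_0R(A)$ for all cofibrant $A$.
\end{prop}

\begin{proof}
Any complex $C$ satisfying (i) maps to a complex $C'$ satisfying (i) and
(ii) by a degreewise trivial cofibration. Indeed, working up from the
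bottom degree, factor $C_j\ra Z_{j-1}C'$ as a trivial cofibration
$C_j\ra C'_j$ followed by a fibration. The map $C\ra C'$ is anodyne by
Lemma~\ref{le:anodyne}. Note that (ii) makes all terms and cycle objects
fibrant.

Put $R^0=X'$. Given $R^n$, with bottom term $B$, form the complex
\[ C=\bigl(\cdots\ra R^n_{-n+2}\ra R^n_{-n+1}\ra IB\ra IB/B\bigr) \]
ending in degree $-n-1$. The map $R^n\ra C$ is a degreewise cofibration
with contractible cokernel, so it is anodyne. Put $R^{n+1}=C'$.

By stability, the cofiber sequence $B\ra IB\ra IB/B$ is a homotopy fiber
sequence \cite[Remark~7.1.12]{Ho1}. Hence
$B=Z_{-n}R^n\ra Z_{-n}R^{n+1}$ is a weak equivalence. For $j>-n$ the map
$R^n_j\ra R^{n+1}_j$ is a weak equivalence, and $Z_j$ is the kernel of the
fibration in (ii). By induction on $j$, the map $Z_jR^n\ra Z_jR^{n+1}$ is
therefore a weak equivalence for all $j\geq-n$. This gives (iii).

For $n>-j$ the object $R^n_j$ is fibrant and weakly trivial, so maps into
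it extend along cofibrations. By (ii), $R^n(E)$ is acyclic for weakly
trivial cofibrant $E$. Thus $R$ is flasque, and $X\ra R$ is a resolution.

Finally, write $Z=Z_0R^n$. The maps $Z\ra Z\oplus R^n_1\ra Z\times Z$, the
second being $(z,r)\mapsto(z,z+dr)$, form a path object for $Z$. So
$H_0R^n(A)=[A,Z]\iso[A,X]$ for cofibrant $A$. Now pass to the colimit over
$n$.
\end{proof}

\begin{cor}\label{co:D}
The assignment $X\mapsto TX$, for cofibrant $X$, induces an equivalence
$\Ho(\cM)\ra H_0\cD(\cM)$. The dg category $\cD(\cM)$ is closed under
shifts and cones in $\hM$, and $(TX)[1]\he T(\Sigma X)$.
\end{cor}

\begin{proof}
We have $H_0\Hom(TA,TX)\iso H_0(TX)(A)\iso[A,X]$, which gives the
equivalence. Each map of $\Ho(\cM)$ is isomorphic to a cofibration
$A\ra B$ between cofibrant objects. The map $\Cone(A\ra B)\ra B/A$ is a
local equivalence, so the cone of $TA\ra TB$ is homotopy equivalent to
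$T(B/A)$. Taking $B=IA$ gives $(TA)[1]\he T(\Sigma A)$. Closure under
negative shifts follows from stability.
\end{proof}

\section{The canonical enrichment}\label{se:canonical}

We now examine $\cD(\cM)$ for Quillen equivalences and for dg model
categories, and then deduce Theorem~\ref{th:main}.

\medskip

Let $L\colon\cM\ra\cM'$ be a Quillen equivalence of stable linear model
categories, with right adjoint $U$. It prolongs to a dg adjunction
$(\widehat L,\widehat U)$ between $\hM$ and $\hM'$. Since
$(\widehat UF')(A)=F'(LA)$, the functor $\widehat U$ preserves flasque
complexes. So $\widehat L$ preserves local equivalences and anodyne maps.

\begin{prop}\label{pr:quillen}
Let $F\in\cD(\cM)$, and let $b\colon\widehat LF\ra F'$ be a local
equivalence with $F'$ flasque. Then $F'\in\cD(\cM')$, and $b$ is an
invertible cycle of the bimodule $\Hom(\widehat L-,-)$. Consequently
$\cD(\cM)$ and $\cD(\cM')$ are quasi-equivalent.
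\end{prop}

\begin{proof}
If $F$ resolves $X$ then $F'$ resolves $LX$. One half of invertibility
holds because $b$ is a local equivalence. For the other half, let $F_1$ be
a resolution of $A$. By Proposition~\ref{pr:R} and the Yoneda lemma, the
map $\Hom(F_1,F)\ra\Hom(\widehat LF_1,F')$ is given on $H_0$ by the map
$[A,X]\ra[LA,LX]$ induced by $L$. This is a bijection. Shifting $F_1$
handles the other degrees.

Each $F$ occurs in such a cycle by Proposition~\ref{pr:T}. So does each
$F'\in\cD(\cM')$, since the derived functor of $L$ is essentially
surjective. Lemma~\ref{le:span} now applies.
\end{proof}

Suppose next that $\cM$ is a complete dg model category. The objects
$K(Y)_n$ of (\ref{se:shifts}) form a complex $KY$ in $\cM$, characterized
by $(KY)(A)=\Hom_\cM(A,Y)$. By the Yoneda lemma $K\colon\cM\ra\hM$ is a dg
functor. There is a natural map $Y\ra KY$.

\begin{prop}\label{pr:K}
If $Y$ is cofibrant-fibrant then $Y\ra KY$ is a resolution. The functor
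$K\colon\cM_{cf}\ra\cD(\cM)$ is a quasi-equivalence.
\end{prop}

\begin{proof}
The complex $KY$ is flasque because $Y$ is fibrant. Its terms are cofibrant
and weakly trivial. Its cycles are $Z_nKY=Y[-n]$, the shift being taken in
$\cM$, and $Z_nKY\ra K(Y)_n$ is a cofibration with cokernel $Z_{n-1}KY$.
Let $\tau_{\geq-n}KY$ be the truncation with bottom term $Z_{-n}KY$. By
Lemma~\ref{le:anodyne} all the maps in
\[ Y\ra\tau_{\geq0}KY\ra\tau_{\geq-1}KY\ra\cdots \]
are anodyne. The colimit is $KY$, which proves the first claim.

For $X,Y\in\cM_{cf}$ the composite
\[ \Hom_\cM(X,Y)\ra\Hom(KX,KY)\ra(KY)(X) \]
is the identity, and the second map is a quasi-isomorphism. Hence so is the
first. Essential surjectivity follows from Corollary~\ref{co:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Using the functorial form of $T$, define
\[ \sigma_\cM(X,Y)=\Hom(TQX,TQY). \]
The functor $TQ$ takes weak equivalences to homotopy equivalences, so this
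is a model enrichment. Its homology is given by Corollary~\ref{co:D}.

For (a), use primes for the constructions in $\cM'$. For $X\in\cM$ define
complexes in $\cM'$ by
\[ J^0X=LX,\qquad
J^{m+1}X=G'\bigl(J^mX\amalg_{LG^mX}LG^{m+1}X\bigr). \]
Inductively there are natural maps $LG^mX\ra J^mX\la(G')^mLX$, compatible
as $m$ grows. Each $J^mX\ra J^{m+1}X$ is anodyne, and $JX=\colim_mJ^mX$ is
flasque by the proof of Proposition~\ref{pr:T}. We obtain natural maps
\[ \widehat LTX\ra JX\la T'LX. \]
They are local equivalences, since all three complexes receive compatible
anodyne maps from $LX$.

By Proposition~\ref{pr:quillen} and Lemma~\ref{le:bimodule}, $\sigma_\cM$
is quasi-equivalent to the enrichment defined by the functor $JQ$. The
natural homotopy equivalences
\[ JQX\la T'LQX\la T'Q'LQX\ra T'Q'(LQX)^f \]
identify the class of the latter with $L^*\sigma_{\cM'}$. This proves (a).
Taking $L$ to be the identity shows that the class of $\sigma_\cM$ does not
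depend on the choice of $I$, $P$ and $Q$.

For (b), write $\bar X=(QX)^f$. The given enrichment has the same class as
$\Hom_\cM(\bar X,\bar Y)$. By Proposition~\ref{pr:K} and
Lemma~\ref{le:bimodule}, this is the class defined by the functor
$X\mapsto K\bar X$. Now use the natural homotopy equivalences
$K\bar X\ra TK\bar X\la T\bar X\la TQX$.
\end{proof}

\section{Model structures on dg categories}\label{se:pairs}

We give a general recipe for dg model structures and apply it to $\hM$.

\medskip

Let $\cN$ be a dg category with shifts, cones, and finite limits and
colimits. For a class of objects $\cF$, call $A\ra B$ \dfn{$\cF$-monic} if
$\Hom(B,F)\ra\Hom(A,F)$ is surjective for all $F\in\cF$. Call
$p\colon X\ra Y$ \dfn{graded split} if it has a section of degree zero, not
necessarily a cycle. In that case
\[ 0\ra\Hom(A,\ker p)\ra\Hom(A,X)\ra\Hom(A,Y)\ra0 \]
is exact for all $A$, so $\ker p\ra\Fib(p)$ is a homotopy equivalence.

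\begin{defn}
A \dfn{localizing pair} in $\cN$ consists of classes of objects
$\cT\subseteq\cF$, closed under shifts and cones, such that:
\begin{enumerate}[(i)]
\item $\cF$ is closed under retracts and is reflective in $H_0\cN$;
\item $\cT$ is coreflective in $H_0\cF$ and is closed under homotopy
equivalence within $\cF$;
\item every object has an $\cF$-monic map to a contractible object of
$\cF$.
\end{enumerate}
The pair is \dfn{saturated} if $\cF$ is closed under homotopy equivalence
in $\cN$.
\end{defn}

If $\cF$ is reflective and closed under homotopy equivalence, then closure
under retracts is automatic, and so is (iii): use $X\ra\Cone(\id_X)$. Given
a localizing pair, let $\cF_0$ consist of those $F\in\cF$ with $\Hom(T,F)$
acyclic for all $T\in\cT$. Let $\rho\colon H_0\cN\ra H_0\cT$ be reflection
followed by coreflection. This is an exact functor.

\begin{prop}\label{pr:pair}
A localizing pair makes $\cN$ a right proper dg model category in which:
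\begin{itemize}
\item the weak equivalences are the maps inverted by $\rho$;
\item the fibrations are the graded split maps with kernel in $\cF$;
\item the cofibrations are the $\cF$-monic maps with cone in
${}^\perp\cF_0$.
\end{itemize}
The cofibrant-fibrant objects are those of $\cT$.
\end{prop}

\begin{proof}
The retract and two-out-of-three axioms are clear. The class $\cF_0$ is
reflective: reflect into $\cF$ and then take the cone of the coreflection
into $\cT$. The coreflection triangle also shows that
$\cF\cap{}^\perp\cF_0=\cT$.

A fibration is a weak equivalence exactly when its kernel lies in $\cF_0$.
If $C$ is the cone of a cofibration, its reflection into $\cF$ lies in
$\cF\cap{}^\perp\cF_0=\cT$, and so equals $\rho C$. Thus a cofibration is a
weak equivalence exactly when its cone lies in ${}^\perp\cF$.

Let $A\ra B$ be a cofibration and let $X\ra Y$ be a fibration with kernel
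$F$. The source and target of
\[ \Hom(B,X)\ra\Hom(A,X)\times_{\Hom(A,Y)}\Hom(B,Y) \]
both surject onto $\Hom(B,Y)$, and the map of kernels is
$\Hom(B,F)\ra\Hom(A,F)$. So the displayed map is surjective, and it is a
quasi-isomorphism if either given map is trivial. A surjective
quasi-isomorphism is surjective on cycles, which gives the lifting axioms.

To factor $f\colon A\ra Y$, let $\cG$ be $\cF$ or $\cF_0$ and choose a
reflection $\Cone(f)\ra G$ into $\cG$. It consists of a map
$g\colon Y\ra G$ and a null-homotopy of $gf$. The null-homotopy lifts $f$
to a map $j\colon A\ra\Fib(g)$, and
\[ \Cone(j)\iso\Fib\bigl(\Cone(f)\ra G\bigr)\in{}^\perp\cG. \]
Choose $A\ra E$ as in (iii). In the factorization
$A\ra\Fib(g)\oplus E\ra Y$, the first map is $\cF$-monic with cone in
${}^\perp\cG$. The second is graded split with kernel
$G[-1]\oplus E\in\cG$. The two choices of $\cG$ give the two
factorizations.

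Finally, a pullback of a fibration has the same kernel. Applying $\rho$ to
the resulting map of triangles proves right properness.
\end{proof}

Closing $\cF$ and $\cT$ under homotopy equivalence gives a saturated pair.
The new model structure has the same weak equivalences and more fibrations,
so the identity is a Quillen equivalence between the two.

\begin{prop}\label{pr:hat}
Let $\cM$ be as in Section~\ref{se:flasque}, and suppose $\Ho(\cM)$ has
small coproducts. Put $\cT=\cD(\cM)$, and let $\cF$ be the class of flasque
complexes which have a coreflection into $\cT$. Then $(\cF,\cT)$ is a
localizing pair. So $\hM$ is a right proper $\Ch$-model category with
$\hM_{cf}=\cD(\cM)$.

The inclusion $\cM\ra\hM$ preserves cofibrations and trivial cofibrations,
and its left derived functor is an equivalence.
\end{prop}

\begin{proof}
By Corollary~\ref{co:D} and Lemma~\ref{le:reflect}, both classes are closed
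under shifts and cones. Condition (ii) is clear. For (iii) use
$C\ra TC\ra\Cone(\id_{TC})$. Note that $\cF_0$ consists of the flasque
complexes $F$ with $F(A)$ acyclic for all cofibrant $A$. Closure of $\cF$
under retracts will follow from reflectivity, which we now prove.

Let $\cG$ be the class of complexes whose reflection into $\cF$ exists and
lies in $\cT$. It is triangulated, and it contains ${}^\perp\cF$ and the
cofibrant objects of $\cM$. For $F\in\cF$, the restriction of
$H_0\Hom(-,F)$ to $H_0\cT\he\Ho(\cM)$ is representable, so it takes
coproducts in that category to products. Therefore $\cG$ is closed under
coproducts: the coproduct in $H_0\cT$ of a family of reflections is a
reflection of the coproduct in $\hM$. If $C\ra D$ is $\cF$-monic, the map
from its cone to $D/C$ has cone in ${}^\perp\cF$. So if two of $C$, $D$,
$D/C$ lie in $\cG$, the third does too.

Given $C\in\hM$, repeat the construction of Proposition~\ref{pr:T}, with
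each $PY\ra Y$ replaced by a trivial fibration $QY\ra Y$ from a cofibrant
object. We get $\cF$-monic maps $C=C^0\ra C^1\ra\cdots$. By the same
lifting argument, their colimit $C^\infty$ lies in $\cF_0$. Each quotient
$C^{m+1}/C^m$ is a coproduct of contractible complexes and shifts of
cofibrant objects, so it lies in $\cG$. By induction $V_m=C^m/C$ lies in
$\cG$.

For $F\in\cF$ the complexes $\Hom(V_m,F)$ form a tower of surjections.
Hence the endomorphism $1-\mathrm{shift}$ of $\bigoplus_mV_m$ is
$\cF$-monic. Its cokernel $C^\infty/C$ is therefore in $\cG$, and so is the
cone of $C\ra C^\infty$. Since $C^\infty\in\cF$, Lemma~\ref{le:reflect}
shows that $C$ has a reflection.

Now let $A\ra B$ be a cofibration in $\cM$. It is $\cF$-monic, and
$F(B/A)$ is acyclic for $F\in\cF_0$, so it is a cofibration in $\hM$. If it
is trivial in $\cM$ then it is anodyne, hence trivial in $\hM$. The derived
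functor of the inclusion is the equivalence of Corollary~\ref{co:D}.
\end{proof}

\section{Replacement by a $\Ch$-model category}\label{se:replace}

The inclusion $\cM\ra\hM$ need not preserve infinite colimits, so in
general it is not a Quillen functor. In this section we replace it by a
zig-zag through a comma category.

\medskip

Let $\Phi\colon\cM\ra\cN$ be a linear functor between bicomplete linear
categories. Let $\cX$ be the linear category of triples
$(M,N,u\colon\Phi M\ra N)$; we often omit $u$. Then $\cX$ is bicomplete,
whatever $\Phi$ is. Limits are formed componentwise. The colimit of a
diagram $(M_a,N_a)$ has components
\[ M=\colim M_a,\qquad N=\Phi M\amalg_{\colim\Phi M_a}\colim N_a. \]
The two projections have left adjoints $M\mapsto(M,\Phi M)$ and
$N\mapsto(0,N)$.

Suppose now that $\cM$ and $\cN$ are model categories, and that $\Phi$
preserves cofibrations, trivial cofibrations and finite colimits. Call
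$(M,N)$ \dfn{matched} if $M$ and $N$ are fibrant and $\Phi M^c\ra N$ is a
weak equivalence for one, and hence every, weak equivalence $M^c\ra M$ with
$M^c$ cofibrant.

\begin{prop}\label{pr:comma}
Assume in addition that $\cN$ is right proper, that the left derived
functor of $\Phi$ is an equivalence, and that the following holds:
\begin{enumerate}
\item[$(*)$] for every $(M,N,u)$ with $N$ fibrant, there are a map
$M\ra M'$ and an extension $u'$ of $u$ such that $(M',N,u')$ is matched.
\end{enumerate}
Then $\cX$ has a model structure for which $\cM\ra\cX\la\cN$ are Quillen
equivalences.
\end{prop}

\begin{proof}
Call $(A,V)\ra(B,V')$ a weak equivalence if $V\ra V'$ is one. Call it a
cofibration if $A\ra B$ and $V\amalg_{\Phi A}\Phi B\ra V'$ are
cofibrations; then $V\ra V'$ is a cofibration too. Define fibrations by the
right lifting property with respect to trivial cofibrations.

Working first in $\cM$ and then in $\cN$, one sees that cofibrations lift
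against componentwise trivial fibrations, and that every map factors as a
cofibration followed by such a map. By the retract argument, a fibration
which is a weak equivalence is a componentwise trivial fibration. It
remains to construct the other factorization. Observe that a weak
equivalence between matched objects is a componentwise weak equivalence,
because the derived functor of $\Phi$ reflects isomorphisms.

\emph{Step 1. Let $(P,N_1)\ra(M_2,N_2)$ be a map to a matched object, with
$N_1\ra N_2$ a fibration. Then it factors through a matched object
$(E,N_1)$, by the identity on $N_1$, with $E\ra M_2$ a fibration.}

Apply $(*)$ to get $P\ra M_1'$ with $(M_1',N_1)$ matched. Apply it again to
$(M_1'\amalg_PM_2,N_2)$ to get a matched object $(M_2',N_2)$. Factor
$M_1'\ra M_2'$ as a trivial cofibration $M_1'\ra M_1''$ followed by a
fibration. Lifting against $N_1\ra N_2$ extends the structure map to
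$\Phi M_1''\ra N_1$, compatibly with $\Phi M_2'\ra N_2$. Put
$E=M_2\times_{M_2'}M_1''$. The map $M_2\ra M_2'$ is a weak equivalence
between fibrant objects, so its pullback $E\ra M_1''$ is a weak equivalence
\cite[13.1.2]{Hi}. Hence $(E,N_1)$ is matched.

\emph{Step 2. A componentwise fibration $(M_1,N_1)\ra(M_2,N_2)$ between
matched objects is a fibration.}

Consider a lifting problem against a trivial cofibration
$(A,V)\ra(B,V')$. First choose a lift $h\colon V'\ra N_1$ in $\cN$. It
makes $(M_1\amalg_AB,N_1)$ an object over $(M_2,N_2)$. Step 1 gives a
matched object $(E,N_1)$ and maps $w\colon M_1\ra E$ and $b\colon B\ra E$.
In the model category of objects under $A$ and over $M_2$, the object $B$
is cofibrant and $w$ is a weak equivalence between fibrant objects. So in
that category there are a map $b'\colon B\ra M_1$ and a left homotopy
$\Cyl(B)\ra E$ from $b$ to $wb'$.

Put $J=V\amalg_{\Phi A}\Phi B$. Among objects under $V$ and over $N_2$, the
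map $J\ra V'$ is a cofibration between cofibrant objects, $N_1$ is fibrant,
and $V\amalg_{\Phi A}\Phi\Cyl(B)$ is a cylinder for $J$. Applying $\Phi$ to
our homotopy gives a homotopy from $h|_J$ to the map $J\ra N_1$ determined
by $b'$. By homotopy extension, the latter extends to a map
$h'\colon V'\ra N_1$ under $V$ and over $N_2$. The pair $(b',h')$ solves
the lifting problem.

\emph{Step 3. The factorization.}
Let $X\ra Y$ be a map in $\cX$. Fibrant replacement in $\cN$, followed by
$(*)$, gives a weak equivalence $Y\ra Y'$ with $Y'$ matched. Factor the
$\cN$-component of $X\ra Y'$ as a weak equivalence followed by a fibration,
and apply Step 1. This factors $X\ra Y'$ as a weak equivalence $X\ra X'$
followed by a componentwise fibration between matched objects.

By Step 2, $X'\times_{Y'}Y\ra Y$ is a fibration. Since $\cN$ is right
proper, $X'\times_{Y'}Y\ra X'$ is a weak equivalence, and hence so is
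$X\ra X'\times_{Y'}Y$. Factor this last map as a cofibration followed by a
componentwise trivial fibration. This completes the model structure.

The functors $M\mapsto(M,\Phi M)$ and $N\mapsto(0,N)$ preserve cofibrations
and trivial cofibrations. The projection $\cX\ra\cN$ creates weak
equivalences, and the unit of its adjunction is the identity. So it is a
right Quillen equivalence. Its composite with $\cM\ra\cX$ is $\Phi$, so
$\cM\ra\cX$ is a Quillen equivalence as well.
\end{proof}

\begin{lemma}\label{le:approx}
For a stable linear model category $\cM$, the inclusion $\cM\ra\hM$
satisfies $(*)$.
\end{lemma}

\begin{proof}
Let $F\in\hM$ be fibrant and let $u\colon M\ra Z_0F$ be given. Choose a
coreflection $\phi\colon R\ra F$, where $R=\colim R^n$ is the resolution in
Proposition~\ref{pr:R} of some cofibrant $X$. The complex $C=\Cone(\phi)$
lies in $\cF_0$. So $C(IM)\ra C(M)$ is a surjective quasi-isomorphism, and
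the cycle $(u,0)$ extends over $IM$. That is, there are maps
$f\colon IM\ra F_0$ and $r\colon IM\ra Z_{-1}R$ with
\[ df=-\phi r,\qquad f|_M=u,\qquad r|_M=0. \]
For large $n$, the map $r$ lifts to $Z_{-1}R^n$ and still vanishes on $M$.
Put
\[ M'=IM\times_{Z_{-1}R^n}R^n_0, \]
with projections $a$ and $b$, and let $u'=fa+\phi b$. Then $du'=0$. The map
$M\ra M'$ with components $M\ra IM$ and $0$ pulls $u'$ back to $u$.

The map $a$ is a fibration onto a weakly trivial fibrant object, with
kernel $Z_0R^n$. Hence $M'$ is fibrant and $X\ra Z_0R^n\ra M'$ is a weak
equivalence. Its composite with $u'$ is $X\ra R\ra F$, which is a weak
equivalence in $\hM$. So $(M',F,u')$ is matched.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:replace}]
The zig-zag comes from Propositions~\ref{pr:hat} and~\ref{pr:comma} and
Lemma~\ref{le:approx}.

For the second assertion, let $A=k[u]$ with $|u|=2$ and zero differential.
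Let $\cP$ be the projective model category of non-negatively graded dg
$A$-modules, left Bousfield localized at $u\colon A[2]\ra A$. A module $Y$
is local exactly when $u\colon Y\ra\tau_{\geq0}(Y[-2])$ is a
quasi-isomorphism. By adjunction, $u\colon X[2]\ra X$ is then a weak
equivalence for every cofibrant $X$. So $\cP$ is stable. Base change to dg
$k[u^{\pm1}]$-modules is a left Quillen functor on $\cP$, and so
$H_*(-)[u^{-1}]$ inverts weak equivalences between cofibrant objects.

Let $L\colon\cN\ra\cP$ be any left Quillen functor from a $\Ch$-model
category. For cofibrant $Y\in\cN$ put $X_n=L(Y[-n])$. There are short exact
sequences $0\ra X_{n+1}\ra C_n\ra X_n\ra0$ with $C_n$ cofibrant and weakly
trivial. The connecting maps $H_j(X_n)\ra H_{j-1}(X_{n+1})$ therefore
become isomorphisms when $u$ is inverted. But their iterates send
$H_j(X_0)$ to $H_{-1}(X_{j+1})=0$. Hence $H_*(LY)[u^{-1}]=0$, and $A$ is
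not in the essential image of the derived functor of $L$.

Now take $\cM=\cP\times\cP^{op}$. Projecting to $\cP$ shows that there is
no Quillen equivalence from a $\Ch$-model category to $\cM$. There is none
in the other direction either, because $\cM^{op}\iso\cM$ and the opposite
of a $\Ch$-model category is again one.
\end{proof}

\section{The classification}\label{se:classify}

The proof of Theorem~\ref{th:classify} needs a way to turn a dg functor
into a zig-zag of Quillen equivalences. The functor need not have an
adjoint, and it need not preserve any limits or colimits.

\begin{prop}\label{pr:glue}
Let $\cN$ and $\cN'$ be the $\Ch$-model categories given by saturated
localizing pairs $(\cF,\cT)$ and $(\cF',\cT')$ in bicomplete dg categories.
Suppose a dg functor $\Psi\colon\cN\ra\cN'$ restricts to a
quasi-equivalence $\cT\ra\cT'$. Then $\cN$ and $\cN'$ are linearly Quillen
equivalent.
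\end{prop}

\begin{proof}
Let $\cN''$ be the dg category of triples $(N,N',v\colon N'\ra\Psi N)$. Its
hom complexes consist of the pairs of morphisms which commute strictly with
the structure maps. It has componentwise shifts and cones, and it is
bicomplete by the dual of the formulas in Section~\ref{se:replace}. The
projections $p$ and $p'$ have fully faithful dg right adjoints
\[ s(N)=(N,\Psi N,\id),\qquad z(N')=(0,N',0). \]
Let $\cF''$ be the smallest class containing $s\cF$ and $z\cF'$ and closed
under shifts, cones and homotopy equivalence. Let $\cT''$ consist of the
objects homotopy equivalent to an object of $s\cT$.

Given $X\in\cN''$, let $X_1$ be the fiber of the map $X\ra sF$ adjoint to a
reflection of $pX$ into $\cF$. Let $X_2$ be the fiber of the map
$X_1\ra zF'$ adjoint to a reflection of $p'X_1$ into $\cF'$. Then
$pX_2=pX_1\in{}^\perp\cF$ and $p'X_2\in{}^\perp\cF'$, so
$X_2\in{}^\perp\cF''$. The cone of $X_2\ra X$ lies in $\cF''$ by the
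octahedral axiom. Thus $\cF''$ is reflective.

For $T\in\cT$ we have
\[ \Hom(sT,sF)=\Hom(T,F),\qquad\Hom(sT,zF')=\Hom(\Psi T,F'). \]
If $F\in\cF$ and $F'\in\cF'$, then $H_0$ of either complex is representable
as a functor of $T\in H_0\cT$. So $sF$ and $zF'$ have coreflections into
$\cT''$. By Lemma~\ref{le:reflect}, all objects of $\cF''$ do. Hence
$(\cF'',\cT'')$ is a saturated localizing pair.

The same two formulas show that $s\cF_0$ and $z\cF_0'$ lie in $\cF_0''$.
Since $s$ and $z$ preserve kernels and graded split maps, they are right
Quillen functors. Their left adjoints restrict to quasi-equivalences
$\cT''\ra\cT$ and $\cT''\ra\cT'$ on cofibrant-fibrant objects. So both are
Quillen equivalences.
\end{proof}

The other ingredient is proved in Appendix~\ref{se:modules}.

\begin{prop}\label{pr:envelope}
Let $\cD$ be a pretriangulated dg category such that $H_0\cD$ has small
products. There are a dg model category $\cA$, with small limits and finite
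colimits, and a full dg subcategory $\cE\subseteq\cA_{cf}$ such that:
\begin{enumerate}[(a)]
\item there is a quasi-equivalence $\cE\ra\cD$, and the inclusion
$\cE\ra\cA_{cf}$ is a quasi-equivalence;
\item every dg functor from $\cE$ to a $\Ch$-model category extends, up to
isomorphism, to a dg functor on $\cA$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:classify}]
The conditions in (b) are necessary by Corollary~\ref{co:D}. Suppose $\cD$
satisfies them, and choose $\cA$ as in Proposition~\ref{pr:envelope}. Then
$\Ho(\cA)\he H_0\cD$ has small coproducts, so Proposition~\ref{pr:hat}
makes $\hA$ a $\Ch$-model category. Using Proposition~\ref{pr:K} twice, we
get quasi-equivalences
\[ \cD(\hA)\he\hA_{cf}=\cD(\cA)\he\cA_{cf}\he\cD. \]
This proves (b).

In (a), `only if' is Proposition~\ref{pr:quillen}. For the converse, that
proposition and Theorem~\ref{th:replace} let us assume that $\cM_1$ and
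$\cM_2$ are $\Ch$-model categories. By Proposition~\ref{pr:K} and
Lemma~\ref{le:span}, there is a dg category $\cD$ with quasi-equivalences
to both $(\cM_i)_{cf}$. Choose $\cE\subseteq\cA$ for this $\cD$. Extend the
quasi-equivalences $\cE\ra(\cM_i)_{cf}$ to dg functors
$\Psi_i\colon\cA\ra\cM_i$, and prolong these to dg functors
$\widehat\Psi_i\colon\hA\ra\hM_i$.

Since dg functors preserve shifts and cones,
$\widehat\Psi_iK\iso K\Psi_i$. By Proposition~\ref{pr:K}, the functors
$K\colon\cE\ra\cD(\cA)$ and $K\Psi_i\colon\cE\ra\cD(\cM_i)$ are
quasi-equivalences. So Proposition~\ref{pr:glue} applies to
$\widehat\Psi_i$ once the localizing pairs have been saturated. Therefore
$\hM_1$ and $\hM_2$ are both linearly Quillen equivalent to $\hA$. A second
use of Theorem~\ref{th:replace} finishes the proof.
\end{proof}

\section{Comparison with enrichments over spectra}\label{se:spectra}

In this section $k=\Z$ and $\cV=\SpAb$. We construct $\EM$ and prove
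Theorem~\ref{th:spectral} and Corollary~\ref{co:endo}. Write $N$ and
$\Gamma$ for the Dold--Kan equivalences.

\subsection{An Eilenberg--Mac\,Lane functor}
Let $A$ be the simplicial dga $[q]\mapsto N^*(\Delta^q)$ of normalized
cochains, placed in non-positive degrees, and let $E=A[1]$. The simplicial
abelian group $Z_0E$ of $1$-cocycles is isomorphic to $\widetilde\Z S^1$.
For a complex $C$ put
\[ \EM(C)_n=Z_0(C\tens A\tens E^{\tens n}), \]
with tensor products formed in each simplicial degree. The group $\Sigma_n$
permutes the copies of $E$. Tensoring with $0$-cycles of $E$ gives
structure maps which make $\EM(C)$ a symmetric spectrum. Multiplying the
copies of $A$ and concatenating the copies of $E$ gives pairings
$\EM(C)_m\tens\EM(D)_n\ra\EM(C\tens D)_{m+n}$. These are equivariant,
associative and unital, and they are compatible with the structure maps in
both variables. So $\EM$ is lax monoidal. It is also additive, and it
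preserves limits because $A$ and $E$ are finitely generated and free in
each simplicial degree. Note that $\EM(C)_0\iso\Gamma\tau_{\geq0}C$.

\begin{lemma}\label{le:EM}
The spectrum $\EM(C)$ is an $\Omega$-spectrum, and there are natural weak
equivalences $\Gamma\tau_{\geq0}(C[n])\ra\EM(C)_n$. The functor $\EM$ takes
surjections to level fibrations.
\end{lemma}

\begin{proof}
Put $B=C\tens A\tens E^{\tens n}$, and write $\Bd_j$ for boundaries. Each
simplicial abelian group $A_{-p}$ is $\Gamma$ of a contractible complex, so
each $B_j$ is contractible. Each $H_jB$ is a constant simplicial group,
because the unit $\Z\ra A$ is a chain homotopy equivalence in every
simplicial degree. The exact sequences
\[ 0\ra Z_j\ra B_j\ra\Bd_{j-1}\ra0,\qquad
0\ra\Bd_j\ra Z_j\ra H_j\ra0 \]
now show that $\Bd_jB$ is the identity component of $Z_jB$, and that
$\pi_iZ_jB\iso H_{i+j}B$ naturally for $i\geq0$. Hence the unit $\Z[1]\ra E$
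induces weak equivalences $\EM(C[n])_0\ra\EM(C)_n$. A surjection of
complexes is surjective on boundaries. So in each level it induces a
surjection of identity components, that is, a fibration.

Finally, tensor the exact sequence $0\ra\Z\ra E_1\ra Z_0E\ra0$ with $Z_0B$.
The result is exact and maps to
\[ 0\ra Z_1(B\tens E)\ra(B\tens E)_1\ra\Bd_0(B\tens E)\ra0. \]
The left-hand map is a weak equivalence by the calculation above, and the
middle terms are contractible. So
$\EM(C)_n\tens\widetilde\Z S^1\ra\EM(C)_{n+1}$ is a weak equivalence onto
the identity component. Its adjoint is therefore a weak equivalence.
\end{proof}

\subsection{The Dugger--Shipley enrichment}
For a small additive category $\cC$, let $U_{ad}\cC$ be the category of
additive functors $\cC^{op}\ra s\EuScript Ab$, with the projective model
structure. Let $\cM$ be stable, combinatorial and strongly additive. By
\cite[Sections~7 and~8.2]{DS1} there are Quillen equivalences
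\[ \cM\longleftarrow\cU\xrightarrow{\ \Sigma^\infty\ }\cS, \]
where $\cU$ is the localization of some $U_{ad}\cC$ at a set $S$ of maps,
and $\cS=Sp^\Sigma(\cU)$. The class of Dugger and Shipley is obtained by
transporting the $\cV$-enrichment $\und\cS$ along this zig-zag. The fibrant
objects of $\cS$ are the $\Omega$-spectra of $S$-local objects
\cite[Section~8]{Ho2}. We may assume that the maps in $S$ have cofibrant
sources and targets.

Let $\cK$ be the category of additive functors $\cC^{op}\ra\Ch$, with the
projective model structure localized at all shifts of the maps in $N(S)$.
Because this set is closed under shifts, $\cK$ is a $\Ch$-model category.
An object $Y$ is fibrant exactly when $\Gamma\tau_{\geq0}(Y[n])$ is
$S$-local for all $n\in\Z$.

\begin{lemma}\label{le:UK}
The Quillen pair $(N,\Gamma\tau_{\geq0})$ from $\cU$ to $\cK$ is a Quillen
equivalence.
\end{lemma}

\begin{proof}
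Identify $\cU$ with a category of non-negative complexes. Suspension and
loops are then $X\mapsto X[1]$ and $X\mapsto\tau_{\geq0}(X[-1])$, and they
induce inverse equivalences on $\Ho(\cU)$. So if a map $f$ of fibrant
objects of $\cK$ is a weak equivalence on $\tau_{\geq0}$, then every
$\tau_{\geq0}(f[n])$ is a weak equivalence of local objects. Thus $f$ is a
quasi-isomorphism.

It remains to check the derived unit at a cofibrant-fibrant $X_0\in\cU$.
Choose trivial cofibrations $X_n[1]\ra X_{n+1}$ to fibrant objects. By
stability the adjoints $X_n\ra\tau_{\geq0}(X_{n+1}[-1])$ are weak
equivalences of local objects, and so are quasi-isomorphisms. Put
$Y=\colim_nX_n[-n]$. Then $X_n\ra\tau_{\geq0}(Y[n])$ is a
quasi-isomorphism for all $n\geq0$. So $Y$ is fibrant, the trivial
cofibration $X_0\ra Y$ is a fibrant replacement in $\cK$, and the derived
unit is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spectral}]
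The functor $\EM$ is lax monoidal and takes quasi-isomorphisms to level
equivalences. So it carries model enrichments to model enrichments,
preserves quasi-equivalences, and commutes with $L^*$. The first assertion
thus follows from Theorem~\ref{th:main}. For the second it is enough, by
invariance, to show that $\EM\sigma_\cU=(\Sigma^\infty)^*\und\cS$.

For $X\in\cU$ put $\bar X=(NQX)^f\in\cK$. By Lemma~\ref{le:UK} and
Theorem~\ref{th:main}, $\sigma_\cU$ is represented by
$\Hom(\bar X,\bar Y)$. Applying $\EM$ objectwise gives a $\cV$-functor,
with structure maps
\[ \EM\Hom(V,W)\ra\und\cS(\EM V,\EM W),\qquad V,W\in\cK. \]
By Lemma~\ref{le:EM}, $\EM\bar X$ is fibrant in $\cS$. The natural map
$\Sigma^\infty QX\ra\EM\bar X$ is a weak equivalence, since its adjoint
$QX\ra\Gamma\tau_{\geq0}\bar X$ is one and $\Sigma^\infty$ is a Quillen
equivalence. So $(\Sigma^\infty)^*\und\cS$ is represented by
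$\und\cS(Q\EM\bar X,Q\EM\bar Y)$. By Lemma~\ref{le:bimodule}, it now
suffices to show that
\[ \EM\Hom(\bar X,\bar Y)\ra\und\cS(Q\EM\bar X,\EM\bar Y) \]
is a weak equivalence.

Lift $\Sigma^\infty QX\ra\EM\bar X$ to $Q\EM\bar X$. Restricting along this
lift, and along $NQX\ra\bar X$, reduces us to the following claim. For
$X'\in\cU$ cofibrant and $W\in\cK$, the natural map
\[ \bigl(\EM\Hom(NX',W)\bigr)_n\ra
\und\cS(\Sigma^\infty X',\EM W)_n=\und\cU\bigl(X',(\EM W)_n\bigr) \]
is a weak equivalence. Regard both sides as functors of $X'\in U_{ad}\cC$.
They take colimits to limits, cofibrations to fibrations, and weak
equivalences between cofibrant objects to weak equivalences. If $X'$ is the
functor $rc$ represented by $c\in\cC$, the map is the identity of
$\EM(W(c))_n$. So the claim holds for $rc\tens\Z[\Delta^q]$. By induction
on $q$ and the gluing lemma it holds for $rc\tens\Z[\partial\Delta^q]$. It
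then holds for all cell complexes and their retracts.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:endo}]
A $\Ch$-model category is strongly additive \cite[Cor.~6.9]{DS1}. By
definition $\hEnd_{dga}(X)=\Theta'(\hEnd_{ad}(X))$. Here $\hEnd_{ad}(X)$ is
the endomorphism ring of $X$ in the Dugger--Shipley enrichment, and
$\Theta'$ is a functor on the homotopy category of rings in $\cV$, derived
from \cite{S}. Quasi-equivalent enrichments have weakly equivalent
endomorphism rings \cite[Cor.~3.6]{D2}. So if $B=\Hom(X,X)$, then
Theorems~\ref{th:main}(b) and~\ref{th:spectral} give
$\hEnd_{dga}(X)\he\Theta'(\EM B)$.

The same formula applies to the object $B$ in the model category of dg
$B$-modules. That category has a compact generator, so
\cite[Prop.~1.7]{DS1} gives $\Theta'(\EM B)\he B$.
\end{proof}

\appendix

\section{Modules over large dg categories}\label{se:modules}

This appendix proves Proposition~\ref{pr:envelope}. The natural candidate
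for $\cA$ is the opposite of a category of small modules. The difficulty is
that a kernel of a map between small modules need not be small. We avoid
this by first changing the dg category.

\medskip

A module over a small dg category is a \dfn{cell module} if it has a
continuous well-ordered filtration which starts at $0$ and whose successive
quotients are shifts of representables. We use the following standard facts
\cite{Ke,Dr}. Every module receives a surjective quasi-isomorphism from a
cell module. If $P$ is a cell module, then $\Hom(P,-)$ and $P\tens-$ are
exact and preserve quasi-isomorphisms. In the homotopy category of modules,
$P$ lies in the smallest triangulated subcategory which contains the
representables and is closed under coproducts.

\begin{lemma}\label{le:cell}
For every dg category $\cD$ there is a quasi-equivalence
$f\colon\cE\ra\cD$ with the following property. The dg category $\cE$ is
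the union of an increasing family of small full subcategories $\cE_\beta$,
indexed by ordinals, and the restriction of $\cE(-,y)$ to $\cE_\beta$ is a
cell module for all $y$ and $\beta$.
\end{lemma}

\begin{proof}
Enumerate the objects of $\cD$ by ordinals. We construct $\cE_\beta$, with
objects the $x<\beta$, so that $f$ is the identity on objects and a
surjective quasi-isomorphism on hom complexes. At limit ordinals take the
union.

Suppose $\cE_\alpha$ is given. For $x\leq\alpha$, let $D_x$ be the right
$\cE_\alpha$-module $\cD(f-,x)$. For $x<\alpha$ put $P_x=\cE_\alpha(-,x)$,
with the map $P_x\ra D_x$ given by $f$. Choose a surjective
quasi-isomorphism $P_\alpha\ra D_\alpha$ from a cell module. Define
\[ \cE_{\alpha+1}(x,y)=\Hom(P_x,P_y)\times_{\Hom(P_x,D_y)}\cD(x,y), \]
with componentwise composition. The projection to $\cD(x,y)$ is a pullback
of a surjective quasi-isomorphism. For $x<\alpha$ the Yoneda lemma
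identifies this complex with $P_y(x)$. So $\cE_\alpha$ is a full
subcategory of $\cE_{\alpha+1}$, and $\cE_{\alpha+1}(-,\alpha)$ restricts
to $P_\alpha$.

We verify the last property by induction on $y$. For $y<\beta$ the module
is representable. For $y\geq\beta$ it is the restriction to $\cE_\beta$ of
the cell module chosen at stage $y$. It therefore has a filtration whose
quotients are shifts of restrictions of modules $\cE(-,z)$ with $z<y$.
These are cell modules by induction, and refining the filtration finishes
the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:envelope}]
Take $\cE$ from Lemma~\ref{le:cell}. A left $\cE_\beta$-module $M$ induces
the left $\cE$-module
\[ y\mapsto\cE(-,y)|_{\cE_\beta}\tens_{\cE_\beta}M. \]
Induction is fully faithful and preserves colimits. By the lemma it is also
exact and preserves quasi-isomorphisms. Let $\cL$ be the dg category of
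left $\cE$-modules induced from some $\cE_\beta$. Any set of objects of
$\cL$ is induced from a common $\cE_\beta$. So $\cL$ is locally small, and
it has shifts, cones, small colimits and finite limits.

Let $\cF\subseteq\cL$ consist of the modules homotopy equivalent to an
induced cell module. Let $\cT$ consist of those homotopy equivalent to some
$\cE(e,-)$. Both classes are closed under shifts and cones, the second
because $\cE$ is pretriangulated. Every object of $\cL$ receives a
quasi-isomorphism from an induced cell module, so $\cF$ is coreflective in
$H_0\cL$.

Next, $H_0\cT\he(H_0\cE)^{op}$ has small coproducts. So the modules which
have a reflection into $\cT$ are closed under coproducts. They include the
representables, and they form a triangulated subcategory by
Lemma~\ref{le:reflect}. Hence they include all of $\cF$.

Thus $(\cF,\cT)$ is a saturated localizing pair in $\cA=\cL^{op}$, and
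Proposition~\ref{pr:pair} makes $\cA$ a dg model category with
$\cA_{cf}=\cT$. The Yoneda embedding $e\mapsto\cE(e,-)$ identifies $\cE$
with a full subcategory of $\cA$, and this gives (a). For (b), extend a dg
functor $g$ on $\cE$ by sending a module $M$ to the limit of $g$ weighted
by $M$. If $M$ is induced from $\cE_\beta$, this is a weighted limit over
the small category $\cE_\beta$, so it exists. Its value at $\cE(e,-)$ is
$g(e)$.
\end{proof}

\end{document}
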